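\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{con}{Conjecture}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcon}{Conjecture}
\renewcommand{\thealphcon}{\Alph{alphcon}}
\newcommand{\KG}{{\rm KG}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}

\begin{document}
\begin{center}
{\Large\bf On The Chromatic Number of Kneser Graphs of Blow-ups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Given an $s$-uniform hypergraph $G$ and a family $\cF$, join two copies of members of $\cF$ in $G$ when they share no edge. The chromatic number of the resulting Kneser graph is at most $|E(G)|-\ex(G,\cF)$. We prove that equality holds whenever $G$ is a blow-up of an arbitrary hypergraph with classes of size at least $s+2$ and $\cF$ is closed under homomorphisms, for instance when $\cF$ is a clique of any order. The bound $s+2$ is best possible up to a logarithmic factor. In particular, Frankl's conjecture (1985) on generalized Kneser graphs holds in every uniformity when the complete hypergraph is replaced by a complete multipartite one with parts of size $s+2$. The proof uses no topology, and it determines all multichromatic numbers as well. As a consequence, we find the multichromatic numbers of a large family of matching graphs, and we prove Stahl's conjecture up to a linear error. By a separate argument, we confirm a conjecture of Katona and Tuza on odd cycles.
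\end{abstract}

\section{Introduction}
Let $G$ be a graph or a uniform hypergraph, called the {\it host}, and let $\cF$ be a family of graphs or hypergraphs. The vertices of the {\it general Kneser graph} $\KG(G,\cF)$ are the copies in $G$ of members of $\cF$, and edge-disjoint copies are adjacent. If a set of edges meets every copy, then each copy can be colored by one of its edges in that set. Hence
\begin{equation}\label{turan}
\chi(\KG(G,\cF))\leq |E(G)|-\ex(G,\cF),
\end{equation}
where $\ex(G,\cF)$ is the largest number of edges in an $\cF$-free subgraph of $G$. Several classical problems ask whether (\ref{turan}) is an equality. Schrijver's theorem~\cite{Sch} is the case of matchings in a cycle, and a conjecture of Frankl~\cite{Fr} is the case of cliques in a large complete hypergraph.

Alishahi and Hajiabolhassan~\cite{AH1,AH2} studied this question by means of the altermatic number, a lower bound derived from Tucker's Lemma. They obtained equality for matchings in many hosts, and for every family of simple graphs when all edges of the host are multiple. For simple hosts, the earlier results concern particular families, and equality is easily lost. For example, their conjecture that it holds for matchings in every connected graph was refuted by Iradmusa~\cite{Ir}; see also~\cite{Sh}. For cliques of uniformity at least three there is the further difficulty that the right-hand side of (\ref{turan}) is unknown.

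In this paper, we give a general sufficient condition which applies to simple hosts of every uniformity. Take any $s$-uniform hypergraph and replace each vertex by at least $s+2$ copies. We show that (\ref{turan}) is then an equality for every clique, and more generally for every family closed under homomorphisms (Theorem~\ref{closed}). The required number of copies depends neither on the host nor on the family. The proof needs no information about the Tur\'an number. It restricts a given coloring to a random transversal of the classes, and turns it into a set of edges meeting every copy, whose expected size is at most the number of colors.

Section~\ref{secnot} contains the definitions and the earlier results. In Section~\ref{secmain}, we first strengthen the weighted Erd\H{o}s--Ko--Rado theorem and deduce the main theorem. We then turn to complete hosts, where we obtain Frankl's conjecture with an error $O(n^{s-1})$ independent of the order of the clique, and prove equality for all color-critical graphs. Finally, we study multichromatic numbers of matching graphs and Stahl's conjecture. The conjectures of Frankl and Stahl, in their original form, are not settled here.

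\section{Notations and Terminologies}\label{secnot}
We write $[n]=\{1,\ldots,n\}$, and $X+i$ for $X\cup\{i\}$. An {\it $s$-graph} is an $s$-uniform hypergraph, and $K_n^s$ is the complete $s$-graph on $[n]$. For a hypergraph ${\cal H}$, the graph $\KG({\cal H})$ has the hyperedges as its vertices, and disjoint hyperedges are adjacent. Members of a family $\cF$ have at least one edge and no isolated vertices, and a copy of a member is identified with its edge set. A family of sets is {\it $s$-intersecting} if any two of its members, not necessarily distinct, share at least $s$ elements.

\subsection{Multichromatic Number and Tur\'an Number}
A {\it $b$-fold coloring} of a graph gives each vertex a set of $b$ colors so that adjacent vertices receive disjoint sets. The least possible number of colors is the {\it multichromatic number} $\chi_b$; thus $\chi_1=\chi$. A {\it $b$-cover} of a hypergraph ${\cal H}$ is a nonnegative integer weighting $w$ of its vertices in which every hyperedge has weight at least $b$. Let $\tau_b({\cal H})$ be the least total weight of a $b$-cover. Reserving $w(v)$ colors for each vertex $v$, we get
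\begin{equation}\label{cover}
\chi_b(\KG({\cal H}))\leq\tau_b({\cal H}).
\end{equation}
If ${\cal H}$ has vertex set $E(G)$ and its hyperedges are the copies of members of $\cF$, we write $\tau_b(G,\cF)$. Note that $\tau_1(G,\cF)=|E(G)|-\ex(G,\cF)$. The following is the earlier result closest to ours.

\begin{alphthm}[\cite{AH1}]\label{multi}
If every edge of a multigraph $G$ has multiplicity at least two and $\cF$ consists of simple graphs, then $\chi(\KG(G,\cF))=|E(G)|-\ex(G,\cF)$.
\end{alphthm}

In the {\it generalized Kneser graph} $\KG(K_n^s,K_k^s)$, two $k$-subsets of $[n]$ are adjacent if they share fewer than $s$ elements. Put $T(n,k,s)=\binom ns-\ex(K_n^s,K_k^s)$.

\begin{alphcon}[\cite{Fr}]\label{frankl}
If $k>s\geq2$ and $n$ is sufficiently large, then $\chi(\KG(K_n^s,K_k^s))=T(n,k,s)$.
\end{alphcon}

Frankl proved this for $s=2$, extending a result of Tort~\cite{To} for triangles. He also showed that the two sides are asymptotically equal when $k$ and $s$ are fixed.

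\subsection{Blow-ups}
Let $H$ be an $s$-graph on $[n]$. The {\it blow-up} $G=H(m_1,\ldots,m_n)$ has the {\it classes} $\{i\}\times[m_i]$, for $i\in[n]$. Put $\Omega=[m_1]\times\cdots\times[m_n]$. The edges of $G$ are the sets
$$e_x=\{(i,x_i):\ i\in e\},\qquad e\in E(H),\ x\in\Omega.$$
So there are $m(e)=\prod_{i\in e}m_i$ edges of $G$ above an edge $e$ of $H$. For $A\subseteq E(H)$, the set $A_x=\{e_x:\ e\in A\}$ is a {\it lift} of $A$. If $\cA$ is a hypergraph with vertex set $E(H)$, then $\cA^G$ denotes the hypergraph on $E(G)$ formed by all lifts of hyperedges of $\cA$. For $x,y\in\Omega$, put $I(x,y)=\{i:\ x_i=y_i\}$.

A {\it homomorphism} of $s$-graphs is a map of vertices which sends each edge onto an edge. A family $\cF$ is {\it closed under homomorphisms} if every $s$-graph receiving a homomorphism from a member of $\cF$ contains a member of $\cF$. For $s\geq2$, examples are $\{K_k^s\}$ and, more generally, any family in whose members every two vertices lie in an edge. For $s=2$, the family of odd cycles is another example.

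\section{Kneser Graphs of Blow-ups}\label{secmain}
The main theorem is proved in the first two subsections. The remaining two deal with complete hosts and with matchings.

\subsection{An Inequality for Intersecting Families}
Fix $s\geq1$ and put $p=1/(s+2)$. For $X\subseteq[n]$, let $\mu_n(X)=p^{|X|}(1-p)^{n-|X|}$. By results of Ahlswede and Khachatrian~\cite{AK2} and of Frankl and Tokushige~\cite{FT}, every $s$-intersecting family has $\mu_n$-measure at most $p^s$. We show that this bound survives when each member is counted with a suitable multiplicity. The removal of the last coordinate in the proof is adapted from the generating set method of~\cite{AK1}; see~\cite{Fi} for its weighted form.

\begin{thm}\label{ekr}
Let ${\cal I}$ be an $s$-intersecting family of subsets of $[n]$, and for $X\in{\cal I}$ put $h(X)=\min_{Y\in{\cal I}}|X\cap Y|$. Then
$$\sum_{X\in{\cal I}}\mu_n(X)\binom{h(X)}s\leq p^s.$$
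\end{thm}

\begin{proof}
Call a function $g:2^{[n]}\to\{0\}\cup\{s,s+1,\ldots\}$ {\it admissible} if $g(X)\leq|X\cap Y|$ whenever $g(X)>0$ and $g(Y)>0$. Put
$$\Phi(g)=\sum_{X\subseteq[n]}\mu_n(X)\binom{g(X)}s.$$
The function equal to $h$ on ${\cal I}$ and to $0$ elsewhere is admissible. We prove by induction on $n$ that $\Phi(g)\leq p^s$ for every admissible $g$. If $n\leq s$, then $g$ vanishes, except that $g([s])$ may equal $s$ when $n=s$. So let $n>s$. Among the admissible functions maximizing $\Phi$, choose $g$ with $\sum_{X\ni n}g(X)$ as small as possible.

The function $X\mapsto\max_{X'\subseteq X}g(X')$ is admissible, so $g$ is increasing. We also claim that
\begin{equation}\label{shift}
g(X+i)\geq g(X+n)\qquad\mbox{for all $i<n$ and $X\subseteq[n]\setminus\{i,n\}$.}
\end{equation}
Fix $i$, and obtain $\tilde g$ from $g$ by exchanging the two values in every pair that violates (\ref{shift}). Since $\Phi(\tilde g)=\Phi(g)$, the claim follows from the choice of $g$ once we know that $\tilde g$ is admissible. Let $\sigma$ be the transposition of $i$ and $n$, and suppose $\tilde g(X),\tilde g(Y)>0$. There are $X^*\in\{X,\sigma X\}$ and $Y^*\in\{Y,\sigma Y\}$ with $g(X^*)\geq\tilde g(X)$ and $g(Y^*)\geq\tilde g(Y)$. We have $|X^*\cap Y^*|\leq|X\cap Y|$, unless one of $X,Y$ meets $\{i,n\}$ in $\{i\}$ and the other meets it in $\{n\}$. In that case both choices are available for the latter set, so we may apply $\sigma$ to both sets or to neither. Hence $\tilde g(X)\leq|X\cap Y|$, as required.

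For $X\subseteq[n-1]$, write $g_0(X)=g(X)$ and $g_1(X)=g(X+n)$. Let
$${\cal B}=\{X\subseteq[n-1]:\ g_0(X)=0,\ g_1(X)=s\}.$$
We next find an $s$-intersecting family ${\cal C}\subseteq{\cal B}$ such that
\begin{equation}\label{part}
\mu_{n-1}({\cal C})\geq\frac{\mu_{n-1}({\cal B})}{s+1}.
\end{equation}
Suppose that $X,Y\in{\cal B}$ and $|X\cap Y|<s$. Then $|X\cap Y|=s-1$. Moreover, $X\cup Y=[n-1]$. Indeed, if some $i<n$ were in neither set, then $g$ would be positive on $X+n$ and, by (\ref{shift}), on $Y+i$, although these sets share only $s-1$ elements. Therefore $|X|+|Y|=2t$, where $t=(n+s-2)/2$.

Put into ${\cal C}$ either all members of ${\cal B}$ of size less than $t$ or all members of size greater than $t$, whichever have larger measure. If $t$ is an integer, then $n\geq s+2$, and each $t$-set misses a fraction
$$\frac{n-s}{2(n-1)}\geq\frac1{s+1}$$
of $[n-1]$; this inequality is equivalent to $(s-1)(n-s-2)\geq0$. So some element $i<n$ is missed by at least a fraction $1/(s+1)$ of the $t$-sets in ${\cal B}$, and we add these sets to ${\cal C}$. By the previous paragraph ${\cal C}$ is $s$-intersecting, and it satisfies (\ref{part}).

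Now define two functions on $2^{[n-1]}$ by
$$
g'(X)=\begin{cases}g_1(X)&\mbox{if }g_0(X)>0,\\ 0&\mbox{otherwise,}\end{cases}
\qquad
g''(X)=\begin{cases}g_0(X)&\mbox{if }g_0(X)>0,\\ g_1(X)-1&\mbox{if }g_0(X)=0,\ g_1(X)>s,\\ s&\mbox{if }X\in{\cal C},\\ 0&\mbox{otherwise.}\end{cases}
$$
If $g'(X),g'(Y)>0$, then $g'(X)\leq|(X+n)\cap Y|=|X\cap Y|$, so $g'$ is admissible. Suppose that $g''(X),g''(Y)>0$. Then $g(Y+n)>0$. If $X$ falls under the first or the second case, we get $g''(X)\leq|X\cap Y|$ by intersecting $Y+n$ with $X$ or with $X+n$, respectively. If $X\in{\cal C}$, then either $Y\in{\cal C}$, or $|X\cap Y|\geq g''(Y)\geq s$ by what was just shown. So $g''$ is admissible too.

We have
$$\Phi(g)=\sum_{X\subseteq[n-1]}\mu_{n-1}(X)\left((1-p)\binom{g_0(X)}s+p\binom{g_1(X)}s\right).$$
Compare this with $p\Phi(g')+(1-p)\Phi(g'')$, using $1-p=(s+1)p$. A set with $g_0(X)>0$ contributes equally to both expressions. A set with $g_0(X)=0$ and $g_1(X)>s$ contributes at least as much to the second, since $(s+1)\binom{a-1}s\geq\binom as$ for $a>s$. By (\ref{part}), so do the members of ${\cal B}$ taken together. Hence, by induction,
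$$\Phi(g)\leq p\Phi(g')+(1-p)\Phi(g'')\leq p^s.\qedhere$$
\end{proof}

The theorem would be false with $p=1/(s+1)$. For the subsets of $[s+2]$ with at least $s+1$ elements, its left-hand side equals $p^{s+1}(s+2-p)$.

We now pass from sets to sequences, by a compression of the kind used in~\cite{FF}. For $Z\subseteq[n]$, let $c(Z)$ be the sum of $m(e)=\prod_{i\in e}m_i$ over all $s$-subsets $e$ of $Z$. The function $c$ is increasing, and $c(Z)>0$ exactly when $|Z|\geq s$.

\begin{lem}\label{seq}
Let $m_1,\ldots,m_n\geq s+2$, and let ${\cal T}\subseteq\Omega$ satisfy $|I(x,y)|\geq s$ for all $x,y\in{\cal T}$. Put $v(x)=\min_{y\in{\cal T}}c(I(x,y))$ for $x\in{\cal T}$, and $v(x)=0$ otherwise. Then the average of $v$ over $\Omega$ is at most $1$.
\end{lem}

\begin{proof}
For $0\leq j\leq n$, let $I_j(x,y)$ be obtained from $I(x,y)$ by deleting every $i\leq j$ with $x_i\neq1$. Put $v_0=v$. Obtain $v_j$ from $v_{j-1}$ by sorting the values in nonincreasing order along each line of $\Omega$ in direction $j$. Sorting preserves the average. We claim that
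\begin{equation}\label{sort}
v_j(x)\leq c(I_j(x,y))\qquad\mbox{whenever }v_j(x),v_j(y)>0.
\end{equation}
This is clear for $j=0$. For $j\geq1$, choose $x^*$ and $y^*$ on the lines in direction $j$ through $x$ and $y$, respectively, with $v_{j-1}(x^*)\geq v_j(x)$ and $v_{j-1}(y^*)\geq v_j(y)$. Unless $x_j=y_j=1$, there are at least two choices for one of these points, and we arrange that $x^*_j\neq y^*_j$. In either case $I_{j-1}(x^*,y^*)\subseteq I_j(x,y)$, and (\ref{sort}) follows by induction.

Put $O(x)=\{i:\ x_i=1\}$, so that $I_n(x,y)=O(x)\cap O(y)$. Let ${\cal I}$ consist of the subsets of $[n]$ which contain $O(y)$ for some $y$ with $v_n(y)>0$. By (\ref{sort}), ${\cal I}$ is $s$-intersecting. For each $X\in{\cal I}$, fix such a $y$ for which $Z(X)=X\cap O(y)$ has the least possible size. This size is $h(X)$, in the notation of Theorem~\ref{ekr}.

Choose $X$ according to $\mu_n$, and keep each $i\in X$ independently with probability $1/(pm_i)\leq1$. The set of kept elements is distributed as $O(x)$ for a uniformly random $x\in\Omega$, so we may assume that it equals $O(x)$. If $v_n(x)>0$, then $X\in{\cal I}$, and (\ref{sort}) gives $v_n(x)\leq c(O(x)\cap Z(X))$. Given $X$, an $s$-subset $e$ of $Z(X)$ is kept with probability $p^{-s}/m(e)$. Consequently,
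$${\mathbb E}\,v_n(x)\leq p^{-s}\sum_{X\in{\cal I}}\mu_n(X)\binom{h(X)}s\leq1.\qedhere$$
\end{proof}

\subsection{Equality in the Tur\'an Bound}
\begin{thm}\label{main}
Let $H$ be an $s$-graph on $[n]$, where $s\geq1$, and let $G=H(m_1,\ldots,m_n)$ with $m_i\geq s+2$ for all $i$. For every hypergraph $\cA$ on $E(H)$ and every positive integer $b$,
$$\chi_b(\KG(\cA^G))=\tau_b(\cA^G)=\min_w\sum_{e\in E(H)}m(e)w(e),$$
where $w$ ranges over the $b$-covers of $\cA$.
\end{thm}

\begin{proof}
Denote the minimum by $W$. If $w$ is a $b$-cover of $\cA$, then giving weight $w(e)$ to every edge above $e$ produces a $b$-cover of $\cA^G$. So $\tau_b(\cA^G)\leq W$. By (\ref{cover}), it remains to show that a $b$-fold coloring of $\KG(\cA^G)$ with colors $1,\ldots,M$ must have $M\geq W$.

Let ${\cal T}_j$ be the set of those $x\in\Omega$ for which some lift $A_x$ has color $j$. If $A_x$ and $B_y$ both have color $j$, then they share an edge of $G$. Hence
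\begin{equation}\label{meet}
\mbox{some $e\in A$ is contained in $I(x,y)$.}
\end{equation}
In particular, Lemma~\ref{seq} applies to ${\cal T}_j$. For $x\in{\cal T}_j$, choose $y\in{\cal T}_j$ minimizing $c(I(x,y))$, and put $Z_j(x)=I(x,y)$. For $x\notin{\cal T}_j$, put $Z_j(x)=\varnothing$. By the lemma, the average of $c(Z_j(x))$ is at most $1$ for each $j$. So we may fix an $x\in\Omega$ with
$$\sum_{j=1}^Mc(Z_j(x))\leq M.$$
For $e\in E(H)$, let $w(e)$ be the number of colors $j$ with $e\subseteq Z_j(x)$. Let $A$ be a hyperedge of $\cA$. By (\ref{meet}), each of the $b$ colors of $A_x$ contributes at least $1$ to the weight of $A$. Thus $w$ is a $b$-cover of $\cA$, and
$$W\leq\sum_{e\in E(H)}m(e)w(e)\leq\sum_{j=1}^Mc(Z_j(x))\leq M.\qedhere$$
\end{proof}

\begin{thm}\label{closed}
Let $G$ be a blow-up of an $s$-graph with all classes of size at least $s+2$, and let $\cF$ be closed under homomorphisms. Then
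$$\chi(\KG(G,\cF))=|E(G)|-\ex(G,\cF).$$
More generally, $\chi_b(\KG(G,\cF))=\tau_b(G,\cF)$ for every positive integer $b$.
\end{thm}

\begin{proof}
Let $G$ be a blow-up of $H$, let $\cA$ consist of the copies in $H$ of members of $\cF$, and let $w$ attain the minimum $W$ in Theorem~\ref{main}. Since $\KG(\cA^G)$ is a subgraph of $\KG(G,\cF)$, we have $\chi_b(\KG(G,\cF))\geq W$.

Give weight $w(e)$ to every edge above $e$. If $F$ is a copy in $G$ of a member of $\cF$, then its projection to $H$ is a homomorphic image of $F$, and so it contains some hyperedge $A$ of $\cA$. As $F$ has an edge above each edge of $A$, its weight is at least $b$. Hence $\tau_b(G,\cF)\leq W$, and (\ref{cover}) completes the proof.
\end{proof}

For example, if every vertex of a graph $G$ has the same neighborhood as at least three other vertices, then (\ref{turan}) is an equality for every clique. For such a graph, the chromatic number of the Kneser graph of odd cycles is the number of edges outside a maximum cut. Taking $H=K_n^s$, we obtain the multipartite form of Conjecture~\ref{frankl}, with no assumption that $n$ is large.

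\begin{cor}\label{partite}
Let $n\geq k\geq s\geq2$ and $m\geq s+2$, and split a set of size $mn$ into $n$ classes of size $m$. The least number of $s$-intersecting families covering the $k$-sets which have at most one element in each class is exactly $m^sT(n,k,s)$.
\end{cor}

The classes must grow almost linearly with $s$. To see this, let $2\leq m\leq s/(8\log_2s)$, put $j=\lfloor s/(4m)\rfloor$, and take $n=k=s+2j$. Then $T(n,k,s)=1$, and the $k$-sets in question are the words of $[m]^k$. A Hamming ball of radius $j$ is $s$-intersecting, and its density is at least
$$\binom kj(m-1)^jm^{-k}\geq\left(\frac s{2jm}\right)^jm^{-s}\geq2^jm^{-s}\geq\frac{s^2}2m^{-s}.$$
So $\lfloor2s^{-2}m^sk\ln m\rfloor+1$ random balls cover $[m]^k$ with positive probability, and this number is smaller than $m^s$. Hence the bound $s+2$ in Theorem~\ref{closed} is best possible up to a factor $O(\log s)$. For related colorings of generalized Kneser graphs, see~\cite{BCK}.

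\subsection{Complete Hosts}
A complete $s$-graph becomes a blow-up after the removal of a few edges. This gives Conjecture~\ref{frankl} up to an error which does not depend on $k$. For fixed $k$ and $s$, the relative error is $O(1/n)$.

\begin{cor}
For all $n\geq k\geq s\geq2$,
$$T(n,k,s)-(s+1)n\binom{n-2}{s-2}\leq\chi(\KG(K_n^s,K_k^s))\leq T(n,k,s).$$
\end{cor}

\begin{proof}
The upper bound is (\ref{turan}), and the lower bound is trivial for $n<s+2$. Otherwise, split $[n]$ into classes of sizes between $s+2$ and $2s+3$. At most $(s+1)n$ pairs lie inside classes. Delete from $K_n^s$ all edges containing such a pair, and call the result $G$. The deleted edges, together with any set of edges meeting all copies of $K_k^s$ in $G$, meet all copies in $K_n^s$. Now apply Theorem~\ref{closed} to $G$.
\end{proof}

For graphs, exact results in complete hosts can be obtained by a different argument. A graph is {\it color-critical} if the removal of some edge lowers its chromatic number. Let $t_\ell(n)$ be the largest number of edges in an $\ell$-partite graph on $n$ vertices. We use the following theorem of Erd\H{o}s.

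\begin{alphthm}[\cite{Er}, see also \cite{BN}]\label{joint}
For every $\ell\geq2$ there is a constant $\gamma>0$ such that, for large $N$, every graph with $N$ vertices and more than $t_\ell(N)$ edges has an edge lying in at least $\gamma N^{\ell-1}$ copies of $K_{\ell+1}$.
\end{alphthm}

\begin{thm}\label{critical}
Let $F$ be a color-critical graph with $\chi(F)=\ell+1\geq3$. For all sufficiently large $n$,
$$\chi(\KG(K_n,F))=\binom n2-\ex(K_n,F)=\binom n2-t_\ell(n).$$
\end{thm}

\begin{proof}
Since $\ex(K_n,F)\geq t_\ell(n)$, it is enough to rule out a coloring with fewer than $\binom n2-t_\ell(n)$ colors. Put $f=|V(F)|$ and $K=|E(F)|^2$. For each color class whose members have a common edge, delete one such edge from $K_n$. If $G$ is the remaining graph and $q$ is the number of other color classes, then $|E(G)|>t_\ell(n)+q$.

In each of these $q$ classes, fix a member $A$ and, for each $e\in A$, a member $A_e$ avoiding $e$. Every member of the class contains two distinct edges $e\in A$ and $e'\in A_e$. Select three vertices of $e\cup e'$ for each such pair. This gives a $3$-graph $B$ with at most $Kq$ edges such that the vertex set of every copy of $F$ in $G$ contains an edge of $B$.

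For $U\subseteq[n]$, put $\Psi(U)=|E(G[U])|-|E(B[U])|/K-t_\ell(|U|)$. Then $\Psi([n])>0$. Delete vertices one at a time, as long as some deletion raises $\Psi$ by at least $1$. If the final set $U$ has $N$ vertices, then $n-N<\Psi(U)\leq\binom N2$, so $N$ tends to infinity with $n$. Restrict $G$ and $B$ to $U$. Since $t_\ell(N)-t_\ell(N-1)=N-\lceil N/\ell\rceil$, every vertex $z$ satisfies
$$\deg_G(z)-\deg_B(z)/K\geq(1-1/\ell)N-2.$$
In particular, $\deg_B(z)\leq KN$. Obtain $G'$ from $G$ by deleting every pair which lies in at least $\sqrt N$ edges of $B$. There are at most $3|E(B)|/\sqrt N\leq|E(B)|/K$ such pairs, and at most $2K\sqrt N$ of them at each vertex. Hence $G'$ has more than $t_\ell(N)$ edges, and its minimum degree is at least $(1-1/\ell-o(1))N$.

Let $uv$ be an edge of $G'$ given by Theorem~\ref{joint}. Call $(z_1,\ldots,z_\ell)$ {\it good} if it is a clique of $G'$ and $z_1,\ldots,z_{\ell-1}$ are adjacent to both $u$ and $v$. Any $\ell-1$ vertices have at least $(1/\ell-o(1))N$ common neighbors, so a positive proportion of all $\ell$-tuples are good. Apply Jensen's inequality once in each coordinate. It follows that, for some constant $\gamma'>0$, there are at least $\gamma'N^{\ell f}$ arrays of vertices, with $\ell$ rows and $f$ columns, in which every choice of one entry from each row is good. All but $O(N^{\ell f-1})$ of these arrays have distinct entries different from $u$ and $v$.

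Together with $u$ and $v$, such an array spans a complete $\ell$-partite graph with the extra edge $uv$ in its last part. So it contains a copy of $F$, and hence an edge of $B$. However, $B$ has fewer than $\sqrt N$ edges containing both $u$ and $v$, it has $O(N)$ edges containing one of them, and it has $O(N^2)$ edges in all. These account for only $O(N^{\ell f-1/2})$ arrays, a contradiction.
\end{proof}

For cliques, Theorem~\ref{critical} is Frankl's theorem. For odd cycles, it confirms a conjecture of Katona and Tuza~\cite{KT}, who had found the asymptotic value.

\begin{cor}
If $k\geq3$ is odd and $n$ is sufficiently large, then $\chi(\KG(K_n,C_k))=\lfloor(n-1)^2/4\rfloor$.
\end{cor}

\subsection{Matching Graphs}
Finally, we consider the case $s=1$ of Theorem~\ref{main}, in which each element of a ground set is replaced by at least three copies. Taking the classes to be the sets of parallel edges of a multigraph, we get a version of Theorem~\ref{multi} for all multichromatic numbers.

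\begin{cor}\label{multib}
If every edge of a multigraph $G$ has multiplicity at least three and $\cF$ consists of simple graphs, then $\chi_b(\KG(G,\cF))=\tau_b(G,\cF)$ for every $b$.
\end{cor}

In the rest of the paper, $rK_2$ is a matching of size $r$, and we write $b=qr-j$ with $0\leq j<r$.

\begin{lem}\label{stars}
Let $G$ be a vertex-disjoint union of stars, each having between $3$ and $M$ edges. If $|E(G)|\geq Mr$, then $\chi_b(\KG(G,rK_2))\geq q|E(G)|-Mj$.
\end{lem}

\begin{proof}
Let $m_i$ be the number of edges of the $i$th star. There are at least $r$ stars, and the $r$-matchings are the lifts of the sets of $r$ stars. By Theorem~\ref{main}, after renumbering the stars, $\chi_b=\sum_im_iw_i$ for some integers $0\leq w_1\leq w_2\leq\cdots$ with $w_1+\cdots+w_r\geq b$. Then $w_r\geq q$, and
$$\chi_b\geq w_r|E(G)|-M\sum_{i=1}^r(w_r-w_i)\geq w_r(|E(G)|-Mr)+Mb\geq q|E(G)|-Mj.\qedhere$$
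\end{proof}

\begin{thm}\label{bip}
Let $G$ be a bipartite graph with parts $L$ and $R$, where $|L|\geq r$. Suppose that every vertex of $L$ has degree $D>0$ and every vertex of $R$ has degree at most $D/4$. Then
$$\chi_b(\KG(G,rK_2))=D(q|L|-j).$$
In particular, the permutation graph $\KG(K_{m,n},rK_2)$ has $\chi_b=m(qn-j)$ whenever $m\geq4n$ and $n\geq r$.
\end{thm}

\begin{proof}
Give weight $q-1$ to the edges at $j$ vertices of $L$, and weight $q$ to all other edges. This is a $b$-cover, which proves the upper bound.

If all degrees in $R$ are at most $1$, the lower bound is Lemma~\ref{stars}. Otherwise $D\geq8$, so $D=4\alpha+3\beta$ for some nonnegative integers $\alpha$ and $\beta$. The incidence matrix of $G$ is totally unimodular. Hence $G$ has a subgraph $G'$ in which the degree of each vertex $z$ is $4\alpha\deg_G(z)/D$, rounded up or down. In $G'$ the degrees are $4\alpha$ on $L$ and at most $\alpha$ on $R$. The remaining edges have degrees $3\beta$ on $L$ and at most $\beta$ on $R$.

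In $G'$, split each vertex of $L$ into four vertices of degree $\alpha$. By K\H{o}nig's edge-coloring theorem, $G'$ decomposes into $\alpha$ forests, each consisting of $|L|$ disjoint stars with four edges. In the same way, the remaining edges form $\beta$ forests of $|L|$ disjoint stars with three edges. Matchings in different forests are edge-disjoint, so they have no color in common. By Lemma~\ref{stars}, at least $(4\alpha+3\beta)(q|L|-j)$ colors are needed.
\end{proof}

The usual Kneser graph $\KG(n,r)$ is the matching graph $\KG(nK_2,rK_2)$. For $n\geq2r$, Stahl~\cite{St1} showed that $\chi_b(\KG(n,r))\leq qn-2j$ and conjectured equality. The case $b=1$ is Lov\'asz's theorem~\cite{Lo}, but the usual topological bounds are ineffective for large $b$~\cite{CO}. In~\cite{St2}, Stahl proved his conjecture for $r\leq3$ and gave a general lower bound with an error of order $r^2$. The next bound has error at most $2j<2r$.

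\begin{cor}\label{stahl}
For all $n\geq2r$ and all $b=qr-j$ with $0\leq j<r$, we have $\chi_b(\KG(n,r))\geq qn-4j$. If $3$ divides $n$, then $\chi_b(\KG(n,r))\geq qn-3j$.
\end{cor}

\begin{proof}
The case $r=1$ is trivial, so let $r\geq2$. Put $M=3$ if $3$ divides $n$, and $M=4$ otherwise. If $n\leq Mr$, then the Erd\H{o}s--Ko--Rado theorem~\cite{EKR} gives $\chi_b\geq bn/r\geq qn-Mj$. If $n>Mr$, then there is a vertex-disjoint union $G$ of stars, each having between $3$ and $M$ edges, with $n$ edges in all. Since $\KG(G,rK_2)$ is a subgraph of $\KG(n,r)$, Lemma~\ref{stars} applies.
\end{proof}

Theorem~\ref{multi} and Corollary~\ref{multib} suggest a common generalization. By the argument of Lemma~\ref{stars}, it would imply Stahl's conjecture for every even $n$.

\begin{con}
If every edge of a multigraph $G$ has multiplicity at least two and $\cF$ consists of simple graphs, then $\chi_b(\KG(G,\cF))=\tau_b(G,\cF)$ for every positive integer $b$.
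\end{con}

\end{document}
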